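\documentclass[12pt]{iopart}
\usepackage{upgreek}
\newcommand{\uHz}{\ensuremath{\upmu\mbox{Hz}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Tobs}{T_\mathrm{obs}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\article[Dead Time of LISA Data Disturbances]{}
{The Dead Time of LISA Data Disturbances}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A disturbance of a proof mass in the Laser Interferometer Space Antenna (LISA)
interrupts the data and adds an unknown quadratic to what follows. An earlier
numerical search for a 3~$\uHz$ signal had difficulty once disturbances were
less than 3.5~days apart. We solve the estimation problem exactly for a class
of noise spectra that includes the standard LISA instrument model. We prove
that each disturbance costs at most the length of its interruption plus a
fixed dead time, which is 992~s for that model. The bound is sharp. It holds
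for every schedule of disturbances, at every signal frequency and, on average
over arrival time, for the Fisher matrix of every waveform. Equal spacing is
the worst schedule. With 1000~s interruptions, half of the information survives
down to a spacing of about 66~minutes. For the noise curve of the earlier
search, at least 91\% of the squared signal-to-noise ratio survives at a
spacing of 3.5~days and at least 75\% at one day.
\end{abstract}

\section{Introduction}\label{intro}

The Laser Interferometer Space Antenna (LISA) is designed to follow massive
black hole binaries through their inspiral. Early in the inspiral one wave
cycle can take hours or days, and the proof masses cannot be left alone for
many such cycles. Antenna repointing, discharging and solar particle events
all interrupt the measurement. Afterwards a proof mass may have a different
position, velocity and acceleration, and these three numbers must be inferred
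from the science data themselves.

Pollack \cite{Pollack} called such events {\it data disturbances} and fitted
them together with a sinusoid by a nonlinear search. Isolated disturbances
did little harm. For a 3~$\uHz$ signal the fits deteriorated when disturbances
came more often than once in 3.5~days, and it was left open how much a better
algorithm could recover.

Later work has concentrated on gaps and glitches. Gaps have been treated by
windowing \cite{Carre,Dey} and by data augmentation \cite{Baghi,Pearson}, and
glitches by fitting them jointly with the signal \cite{Muratore}. The closest
work to ours is that of Burke and collaborators \cite{Burke1,Burke2}. They
give the exact likelihood and Fisher matrix for gapped data, and an iterative
solver for the likelihood. They also find numerically that treating the
segments between gaps as independent is a fair approximation. In these studies
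the loss of information is evaluated numerically for a chosen source and gap
pattern. We know of no earlier bound on it that covers all patterns, with or
without unknown offsets.

Here we derive such a bound. Let the disturbances have mean spacing $T$ and mean
interruption length $L$. For the standard instrument noise we show that the
fraction $\eta$ of the information retained at any frequency obeys
\begin{equation}\label{headline}
1-\frac{L+\tau_0}{T}<\eta\le 1-\frac{L}{T},
\end{equation}
where $\tau_0$ is twice the zero-frequency group delay of the causal whitening
filter. No smaller constant can replace $\tau_0$. The lower bound also applies
to gaps without offsets, because knowing the offsets can only add information.

The data stream is specified in \S\ref{LISA}. In \S\ref{search} we remove any
number of disturbances exactly, at a cost linear in the number of samples. The
information lost in one segment is found in \S\ref{science}. In
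\S\ref{limitations} we prove (\ref{headline}), extend it to other spectra, and
determine how frequent the disturbances may be. All results are analytic.

\section{Model LISA Data Stream}\label{LISA}

As in \cite{Pollack}, we consider one data stream $y=n+h+g$, made up of noise,
a signal and the disturbances. We write $\omega=2\pi f$, $D=\rmd/\rmd t$ and
$\hat\psi(\omega)=\int\psi(t)\rme^{-\rmi\omega t}\rmd t$.

\subsection{Noise Spectrum}\label{noise}

The noise is Gaussian with a known two-sided power spectrum $S(\omega)$. Since
$S$ diverges at zero frequency, this means that $n'''$ is a stationary
generalized process with spectrum $W(\omega)=\omega^6S(\omega)$. We assume that
$W$ is continuous and positive, and that $S$ lies between two positive constants
at high frequency.

Our exact results are for sums of even power laws,
\begin{equation}\label{class}
S=c_0+\frac{c_1}{\omega^2}+\frac{c_2}{\omega^4}+\frac{c_3}{\omega^6},
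\qquad c_0,c_3>0,\quad c_1,c_2\ge0 .
\end{equation}
Then $W=c_0|Q(\rmi\omega)|^2$ for a real cubic
\[
Q(s)=\prod_{k=1}^3(s+\lambda_k)=s^3+q_2s^2+q_1s+q_0,
\qquad \mathrm{Re}\,\lambda_k>0 .
\]
We call (\ref{class}) {\it admissible} if the $\lambda_k$ are all real, or if
they are $\lambda$ and $\sigma\pm\rmi\nu$ with $\sigma\ge5\lambda$. The
{\it dead time} of the spectrum is
\begin{equation}\label{tau0}
\tau_0=2\sum_k\frac{1}{\lambda_k}=\frac{2q_1}{q_0}.
\end{equation}

The standard instrument model is given by equations (1), (10) and (11) of
\cite{Robson}. With the detector response included in $h$, it is
$S\propto P_\mathrm{OMS}+4P_\mathrm{acc}/\omega^4$, where for $x=f/\mathrm{mHz}$
\begin{eqnarray*}
P_\mathrm{OMS}=(1.5\times10^{-11}\,\mathrm{m})^2\,[1+(2/x)^4]\,\mathrm{Hz}^{-1},\\
P_\mathrm{acc}=(3\times10^{-15}\,\mathrm{m\,s^{-2}})^2\,
[1+(0.4/x)^2]\,[1+(x/8)^4]\,\mathrm{Hz}^{-1}.
\end{eqnarray*}
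This has exactly the form (\ref{class}). In units of
$10^{-22}\,\mathrm{m^2\,Hz^{-1}}$,
\begin{equation}\label{standard}
\fl x^6\left(P_\mathrm{OMS}+4P_\mathrm{acc}/\omega^4\right)
=2.3064\,x^6+0.00902\,x^4+266.99\,x^2+36.958 .
\end{equation}
Factoring gives $(\lambda,\sigma,\nu)/2\pi=(0.3720,\,2.312,\,2.327)$~mHz. The
model is therefore admissible, and $\tau_0=992.4$~s. The noise curve of
\cite{Pollack} and the galactic foreground are not of the form (\ref{class}).
They are treated in \S\ref{other} and \S\ref{numbers}.

\subsection{Signal and Disturbances}

The record $[0,\Tobs]$ consists of $N$ cycles. Cycle $j$ is an interruption of
length $L_j\ge0$ followed by a segment of data of length $\ell_j>0$. The lengths
are known but arbitrary. We set $T=\Tobs/N$ and $L=N^{-1}\sum_jL_j$.

On each segment $g$ is an unknown quadratic, with no limit on the size of its
coefficients. The start of the record thus counts as a disturbance. The signal
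$h(t;\theta)$ is any waveform with three locally square-integrable time
derivatives, and we assume the same of its derivatives $\partial_ah$ with
respect to the parameters $\theta^a$.

\section{Search Algorithm}\label{search}

The $3N$ disturbance parameters enter linearly, so no search over them is
needed. In a Gaussian linear model, fitting such parameters, marginalizing them
with a flat prior, and using only the combinations of data that do not depend
on them all give the same likelihood for $\theta$ \cite{Harville}. We take the
last route, which is familiar from pulsar timing \cite{vHL}.

\subsection{Evaluation Criteria}\label{criteria}

A square-integrable filter is insensitive to every $g$ exactly when its moments
of order 0, 1 and 2 vanish on each segment. Integrating three times, we can write
it as $-\psi'''$, where $\psi$ is zero outside the segments and
$\psi=\psi'=\psi''=0$ at both ends of each segment. Let $\HH$ be the space of
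these $\psi$. The filter output $Y(\psi)=-\int\psi'''y\,\rmd t$ is Gaussian, with
mean $\int\psi h'''\rmd t$ and variance
\[
\|\psi\|_W^2=\int_{-\infty}^{\infty}|\hat\psi|^2\,W\,\frac{\rmd\omega}{2\pi}.
\]
Take a real basis $\psi_m$ of $\HH$, orthonormal in this norm. The $Y(\psi_m)$
are independent, with unit variance and means $h_m=\int\psi_mh'''\rmd t$. The
estimator $\chi^2$ (up to a constant), the optimal signal-to-noise ratio (SNR)
$\rho$, and the Fisher matrix are therefore
\begin{equation}\label{chi}
\fl \chi^2=\sum_m\left[h_m^2-2h_mY(\psi_m)\right],\qquad
\rho^2=\sum_mh_m^2,\qquad
\Gamma_{ab}=\sum_m\partial_ah_m\,\partial_bh_m .
\end{equation}
The inverse of $\Gamma$ is the Cram\'er--Rao bound with the disturbance
parameters unknown.

We judge a schedule by its {\it efficiency}
\begin{equation}\label{eta}
\eta(\omega)=\frac{W(\omega)}{\Tobs}\sum_m|\hat\psi_m(\omega)|^2
=\frac{W(\omega)}{\Tobs}\sup_{\psi}\frac{|\hat\psi(\omega)|^2}{\|\psi\|_W^2}.
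\end{equation}
The supremum is over complex $\psi\in\HH$, and the second equality follows from
the Cauchy--Schwarz inequality. This is the analogue of the transmission function
of pulsar timing \cite{BNR,Hazboun}.

The efficiency has two exact interpretations. For $h=A\cos(\omega t+\phi)$,
averaging (\ref{chi}) over $\phi$ gives
\begin{equation}\label{mono}
\langle\rho^2\rangle=\eta(\omega)\,\frac{A^2\Tobs}{2S(\omega)},
\end{equation}
which is $\eta$ times the value read from the sensitivity curve. For a transient
$h(t-t_0;\theta)$, each $\partial_ah_m$ is a cross-correlation in the arrival time
$t_0$. Parseval's theorem then gives
\begin{equation}\label{transient}
\frac{1}{\Tobs}\int_{-\infty}^{\infty}\Gamma_{ab}(t_0)\,\rmd t_0
=\int_{-\infty}^{\infty}\eta\,
\frac{\partial_a\hat h\,\overline{\partial_b\hat h}}{S}\,\frac{\rmd\omega}{2\pi}.
\end{equation}
With $\eta=1$ the right side is the usual Fisher matrix $\Gamma^0$ for
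undisturbed data, which we assume to be finite.

\subsection{Disturbance Removal}\label{removal}

Now let $S$ have the form (\ref{class}). Then
$\|\psi\|_W^2=c_0\int|Q(-D)\psi|^2\rmd t$. This expression is local in time, so
outputs from different segments are exactly independent, however short the
interruptions are.

Let $E$ be the three-dimensional space of solutions of $Q(D)e=0$. For distinct
roots it is spanned by the $\rme^{-\lambda_kt}$. On a segment $(0,\ell)$,
integration by parts gives, for $e\in E$,
\begin{equation}\label{green}
\fl \int_0^\ell e\,Q(-D)\psi\,\rmd t
=\Big[-\psi''e+\psi'(e'+q_2e)-\psi(e''+q_2e'+q_1e)\Big]_0^\ell .
\end{equation}
Given a square-integrable $v$, solve $Q(-D)\psi=v$ with $\psi=\psi'=\psi''=0$ at
$t=0$. The values of $e,e',e''$ at $\ell$ can be chosen freely. By (\ref{green}),
$\psi,\psi',\psi''$ therefore vanish at $\ell$ if and only if $v$ is orthogonal
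to $E$. So on each segment the map $\psi\mapsto\sqrt{c_0}\,Q(-D)\psi$ is an
isometry from $\HH$ onto the orthogonal complement of $E$.

Define the whitened signal $h_\mathrm{w}$ on each segment by
$\sqrt{c_0}\,Q(D)h_\mathrm{w}=h'''$, with any initial conditions, and define
$y_\mathrm{w}$ likewise. Then
$\int\psi h'''\rmd t=\sqrt{c_0}\int h_\mathrm{w}\,Q(-D)\psi\,\rmd t$. If $P_j$ is
the least-squares projection onto $E$ on segment $j$, equation (\ref{chi}) becomes
\begin{equation}\label{exact}
\fl \rho^2=\sum_j\int|(1-P_j)h_\mathrm{w}|^2\rmd t,\qquad
\chi^2=\rho^2-2\sum_j\int y_\mathrm{w}\,(1-P_j)h_\mathrm{w}\,\rmd t .
\end{equation}
The optimal procedure is thus to whiten each segment and remove three decaying
exponentials from it. Reductions of this kind for rational spectra are classical
\cite{Zadeh,Ansley}. The one here is exact because a disturbance resets precisely
the three quantities through which the noise (\ref{class}) has memory.

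For $h'''=\rme^{\rmi\omega t}$ we may take
$h_\mathrm{w}=\rme^{\rmi\omega t}/[\sqrt{c_0}\,Q(\rmi\omega)]$. Comparing
(\ref{eta}) and (\ref{exact}) gives
\begin{equation}\label{etad}
\fl \eta(\omega)=1-\frac{1}{\Tobs}\sum_{j=1}^N\left[L_j+d(\ell_j,\omega)\right],
\qquad
d(\ell,\omega)=\int_0^\ell|P_\ell\,\rme^{\rmi\omega t}|^2\rmd t ,
\end{equation}
where $P_\ell$ projects onto $E$ on $(0,\ell)$. The quantity $d$ lies between 0
and $\ell$. It is the observing time spent on fitting one disturbance.

\subsection{Signal Identification in Sampled Data}\label{sampled}

Suppose each segment is recorded as averages over consecutive intervals of length
$\Delta$. The combinations insensitive to $g$ are spanned by the third differences
within each segment. These equal $\Delta^2Y(B_i)$, where $B_i$ is the cubic
B-spline of width $4\Delta$ and integral $\Delta$ centred on the grid point $t_i$.
Their covariance matrix has only seven nonzero diagonals, because
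\begin{equation}\label{sobolev}
\|\psi\|_W^2=\sum_{k=0}^3c_{3-k}\int|\psi^{(k)}|^2\rmd t .
\end{equation}
A banded Cholesky factorization therefore gives the exact $\chi^2$ in time linear
in the number of samples, for any $N$. For a sinusoid, $\chi^2$ is quadratic in
$A\cos\phi$ and $A\sin\phi$, so only the frequency has to be scanned.

We can also bound the information lost by sampling. Let $\eta_+$ be the
continuous-time efficiency when each segment is shortened by $3\Delta/2$ at both
ends, and let $\psi$ belong to the shortened schedule. Put
$\psi_\Delta=\sum_i\bar\psi_iB_i$, where $\bar\psi_i$ is the mean of $\psi$ over
$|t-t_i|<\Delta/2$. Then $Y(\psi_\Delta)$ can be formed from the samples.

For $k\le3$, the derivative $\psi_\Delta^{(k)}$ is a sum of B-splines of degree
$3-k$. Its coefficients are averages of $\psi^{(k)}$ weighted by B-splines of
degree $k$. Each family of B-splines is nonnegative and sums to one, so two
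applications of Jensen's inequality and (\ref{sobolev}) give
$\|\psi_\Delta\|_W\le\|\psi\|_W$.

Next put $\epsilon=|\omega|\Delta/2$. We have
$\hat\psi_\Delta=(\sin\epsilon/\epsilon)^4\,\Delta\sum_i\bar\psi_i\rme^{-\rmi\omega t_i}$.
The factor $\Delta\sum_i\bar\psi_i\rme^{-\rmi\omega t_i}$ differs from $\hat\psi$
by at most $\epsilon\int|\psi|\,\rmd t\le\epsilon\,(\Tobs/c_3)^{1/2}\|\psi\|_W$.
By (\ref{eta}), the sampled efficiency satisfies
\begin{equation}\label{sampling}
\sqrt{\eta_\Delta}\ge\left(\frac{\sin\epsilon}{\epsilon}\right)^4
\left[\sqrt{\eta_+}-\epsilon\sqrt{W(\omega)/c_3}\,\right].
\end{equation}
At low frequency, then, sampling costs no more than lengthening each interruption
by three samples.

\section{Effects on Science}\label{science}

It remains to control $d(\ell,\omega)$. An arbitrary schedule may contain segments
of any length, so an expansion for long segments is not enough. We prove the
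following.

\begin{theorem}\label{segment}
For an admissible spectrum, $d(\ell,0)$ is a strictly increasing and strictly
concave function of $\ell$ with limit $\tau_0$. For all $\ell>0$ and all real
$\omega$,
\[
d(\ell,\omega)\le d(\ell,0)<\tau_0 .
\]
\end{theorem}

\subsection{Growth of Information Within a Segment}

Let $K_\ell(t,t')$ be the real symmetric kernel of $P_\ell$, and define
\[
\fl R(t)=(1-P_\ell)\rme^{\rmi\omega t},\qquad r(\ell)=R(\ell),\qquad
r_*(\ell)=R(0),\qquad \kappa(\ell)=K_\ell(0,\ell).
\]
These obey equations of the type introduced by Krein, with $\kappa$ as the
reflection coefficient (see \cite{Denisov}). We derive the ones we need.

For every $e\in E$ we have $\int_0^\ell Re\,\rmd t=0$. Differentiate this in
$\ell$. Since $\partial_\ell R\in E$, we find
$\partial_\ell R=-rK_\ell(\cdot,\ell)$. Since $\ell-d=\int_0^\ell|R|^2\rmd t$ and
$R$ is orthogonal to $\partial_\ell R$, we also find
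\begin{equation}\label{growth}
\partial_\ell d=1-|r|^2 .
\end{equation}
The space $E$ is closed under differentiation, so $R'-\rmi\omega R$ lies in $E$.
Its integral against $e\in E$ is $re(\ell)-r_*e(0)$, by parts. Hence
\[
R'-\rmi\omega R=rK_\ell(\cdot,\ell)-r_*K_\ell(\cdot,0).
\]
This function is orthogonal to $R$, and the real part of that relation reads
$|r|^2-|r_*|^2=0$. Using $\rmd r/\rmd\ell=R'(\ell)+(\partial_\ell R)(\ell)$, we
obtain
\begin{equation}\label{krein}
\frac{\rmd r}{\rmd\ell}=\rmi\omega r-\kappa r_*,\qquad |r_*|=|r| .
\end{equation}

As $\ell\to\infty$ the Gram matrix of a basis of $E$ has a positive definite limit,
and the basis functions decay exponentially. Thus $|r|\to1$, and $\kappa\to0$
exponentially. By (\ref{krein}), the derivative of $|r|^2$ is at most
$2|\kappa||r|^2$ in magnitude. Gronwall's inequality shows that $r$ never vanishes
and that
\begin{equation}\label{gronwall}
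|r(\ell)|^2\ge\exp\left(-2\int_\ell^\infty|\kappa(s)|\,\rmd s\right).
\end{equation}
The right side does not depend on frequency. The next lemma will show that it is
attained at $\omega=0$.

\begin{lemma}\label{nozero}
For an admissible spectrum, $\kappa(\ell)\ne0$ for every $\ell>0$.
\end{lemma}

\noindent{\it Proof.}
Suppose $\kappa(\ell)=0$. Solve $Q(-D)\psi=K_\ell(\cdot,\ell)$ with
$\psi=\psi'=\psi''=0$ at $t=0$. Then $\psi'''(0)=0$ as well, and
$Q(D)Q(-D)\psi=0$. The left side of (\ref{green}) equals $e(\ell)$ for every
$e\in E$, so $\psi(\ell)=\psi'(\ell)=0$ and $\psi''(\ell)=-1$. Thus $\psi$ is a
nonzero solution of a sixth-order equation, with a fourfold zero at 0 and a double
zero at $\ell$. We show that no such solution exists.

{\it Case 1: real roots, or $\nu\ell<\pi$.} Here $Q(D)Q(-D)$ is a product of six
real first-order operators on $[0,\ell]$. For real roots this is immediate.
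Otherwise each factor $(D\mp\sigma)^2+\nu^2$ has the solution
$\rme^{\pm\sigma t}\cos\nu(t-\ell/2)$, which is positive on $[0,\ell]$, and so it
splits into two real first-order factors. By Rolle's theorem each factor lowers
the number of zeros, counted with multiplicity, by at most one. A nonzero solution
therefore has at most five zeros \cite{Polya}, whereas $\psi$ has six.

{\it Case 2: $\nu\ell\ge\pi$.} Write $\mu=\sigma+\rmi\nu$,
$(\lambda_1,\lambda_2,\lambda_3)=(\lambda,\mu,\bar\mu)$ and $X=\sigma\ell$. From
$c_1/c_0=\lambda^2+2\sigma^2-2\nu^2\ge0$ and $\lambda\le\sigma/5$ we get
$\nu\le1.01\sigma$. Hence $X\ge3.11$, and also $\sigma/\nu\le X/\pi$.

The solutions with a fourfold zero at 0 are spanned by $G$ and $G'$, where
\[
G(t)=\sum_kA_k\frac{\sinh\lambda_kt}{\lambda_k},\qquad
A_k=\prod_{j\ne k}\frac{1}{\lambda_k^2-\lambda_j^2}.
\]
A double zero at $\ell$ requires $M=G'(\ell)^2-G(\ell)G''(\ell)$ to vanish. We show
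that $M>0$.

Let $\{i,j,k\}=\{1,2,3\}$. Expand $M$ using $\sum_kA_k=0$ and
$A_iA_j=-A_k/(\lambda_i^2-\lambda_j^2)^2$. The result is
\[
\fl M=\sum_kA_k\,m(\lambda_i,\lambda_j),\qquad
m(\alpha,\beta)=\frac{F(\alpha+\beta)-F(\alpha-\beta)}{2\alpha\beta},\qquad
F(z)=\frac{\cosh z\ell-1}{z^2}.
\]
In the term $k=1$ we have $A_1=|\mu^2-\lambda^2|^{-2}$ and
\[
m(\mu,\bar\mu)=\frac{1}{4|\mu|^2}
\left(\frac{\sinh^2X}{\sigma^2}-\frac{\sin^2\nu\ell}{\nu^2}\right)
\ge\frac{\sinh^2X-X^2/\pi^2}{4|\mu|^2\sigma^2}.
\]
The other two terms are complex conjugates, with
$|A_2|=1/(4\sigma\nu|\mu^2-\lambda^2|)$.

To bound them, note that $\mu\,m(\mu,\lambda)$ is the mean of $F'(\mu+\xi)$ over
$-\lambda\le\xi\le\lambda$, and that
\[
F'(z)=\frac{\rme^{z\ell}(z\ell-2)-\rme^{-z\ell}(z\ell+2)+4}{2z^3}.
\]
For $z=\mu+\xi$ put $U=\mathrm{Re}\,z\ell=X+\xi\ell$. Then $U\ge0.8X>2.48$, so
$|z\ell-2|\le|z\ell|$. Also $|z|\ge|\mu|+\xi\sigma/|\mu|$. It follows that
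\[
\fl |F'(z)|\le\frac{\ell}{2|z|^2}
\left(\rme^U+\rme^{-U}+\frac{4+2\rme^{-U}}{U}\right)
\le\frac{\ell}{2}\,\frac{\rme^{X+\xi\ell}+2}{(|\mu|+\xi\sigma/|\mu|)^2}.
\]
The last expression is an increasing function of $\xi$ times a decreasing one. By
Chebyshev's integral inequality its mean is at most the product of their means.
Writing $\mathrm{shc}\,x=(\sinh x)/x$, we get
\[
|m(\mu,\lambda)|\le
\frac{\ell\,[\rme^X\mathrm{shc}(X/5)+2]}{2|\mu|\,(|\mu|^2-\lambda^2)} .
\]
Now use $|\mu^2-\lambda^2|/(|\mu|^2-\lambda^2)\le13/12$ and
$|\mu|/\nu\le(1+X^2/\pi^2)^{1/2}$. Combining the three terms gives
\[
\fl \frac{4|\mu|^2|\mu^2-\lambda^2|^2}{\ell^2}\,M\ge
\left(\mathrm{shc}^2X-\frac{1}{\pi^2}\right)
-\frac{13}{12}\left(\frac{1}{X^2}+\frac{1}{\pi^2}\right)^{1/2}
\left[\rme^X\mathrm{shc}(X/5)+2\right].
\]
At $X=3.11$ the first term on the right exceeds 12.83, and the term subtracted is
less than 12.70. For $X\ge3.11$ the logarithmic derivative of the first is at least
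$2(1-1/X)>1.35$, and that of the second is at most $6/5$. Hence $M>0$, which proves
the lemma.

\subsection{Lower Frequency Signals}

At $\omega=0$ the functions $r$ and $r_*$ are real, continuous and nonzero, so
$r_*=\pm r$ with a fixed sign. By Lemma~\ref{nozero}, $\kappa$ also has a fixed
sign. Equation (\ref{krein}) then gives
$r^2=\exp(\pm2\int_\ell^\infty|\kappa|\,\rmd s)$, with one sign for all $\ell$. The
plus sign would make $d$ negative, by (\ref{growth}) and $d(0^+,0)=0$. Therefore
\begin{equation}\label{slope}
\partial_\ell d(\ell,0)=1-\exp\left(-2\int_\ell^\infty|\kappa(s)|\,\rmd s\right).
\end{equation}
This is positive and strictly decreasing, so $d(\ell,0)$ is strictly increasing and
strictly concave.

For distinct roots there is a closed form. By \S\ref{removal}, $q_0R=Q(-D)\psi$ for
some $\psi\in\HH$. Then $Q(D)Q(-D)\psi=q_0^2$ and
$\ell-d=\int R\,\rmd t=\int\psi\,\rmd t$. This boundary value problem has a unique
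solution, because $\|\cdot\|_W$ is a norm. The solution is therefore even about the
midpoint:
\[
\psi=1+\sum_kC_k\frac{\cosh\lambda_k(t-\ell/2)}{\cosh(\lambda_k\ell/2)} .
\]
With $\vartheta_k=\tanh(\lambda_k\ell/2)$, the boundary conditions are
$\sum C_k=-1$ and $\sum C_k\lambda_k\vartheta_k=\sum C_k\lambda_k^2=0$. Also
$d=-2\sum C_k\vartheta_k/\lambda_k$. Cramer's rule gives
\begin{equation}\label{closed}
d(\ell,0)=2\,
\frac{\det\,(\vartheta_k/\lambda_k,\ \lambda_k\vartheta_k,\ \lambda_k^2)_{k=1,2,3}}
{\det\,(1,\ \lambda_k\vartheta_k,\ \lambda_k^2)_{k=1,2,3}} .
\end{equation}

\subsection{Higher Frequency Signals}

Equations (\ref{growth}), (\ref{gronwall}) and (\ref{slope}) give
$\partial_\ell d(\ell,\omega)\le\partial_\ell d(\ell,0)$. Integrating from $\ell=0$
yields $d(\ell,\omega)\le d(\ell,0)$.

To find the limit of long segments we use the Takenaka--Malmquist basis of $E$,
which is orthonormal on $(0,\infty)$ (see \cite{Ninness}). Its members have the
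Laplace transforms
\[
\frac{\sqrt{2\,\mathrm{Re}\,\lambda_k}}{s+\lambda_k}
\prod_{j<k}\frac{s-\bar\lambda_j}{s+\lambda_j},\qquad k=1,2,3 .
\]
The product has unit modulus on the imaginary axis. Hence
\begin{equation}\label{delay}
d(\infty,\omega)=\sum_k\frac{2\,\mathrm{Re}\,\lambda_k}{|\rmi\omega+\lambda_k|^2}
=2\,\frac{\rmd}{\rmd\omega}\arg Q(\rmi\omega),
\end{equation}
which is twice the group delay of the whitening filter. At $\omega=0$ it equals
$\tau_0$. This completes the proof of Theorem~\ref{segment}.

At high frequency (\ref{delay}) falls as $2q_2/\omega^2$, so little more than the
interruption itself is lost. Some condition on the roots is needed in
Theorem~\ref{segment}. For $W=1+\omega^6$, equation (\ref{delay}) gives
$d(\infty,1)=5$, whereas $\tau_0=4$.

\section{Disturbance Limitations on Operations}\label{limitations}

\subsection{Frequency and Spacing}

We can now answer the operational question for all schedules at once.

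\begin{theorem}\label{main}
For an admissible spectrum, every schedule and every $\omega$,
\begin{equation}\label{bound}
1-\frac{L}{T}\ \ge\ \eta(\omega)\ \ge\ 1-\frac{L+d(T-L,0)}{T}\ >\ 1-\frac{L+\tau_0}{T}.
\end{equation}
At $\omega=0$ the middle inequality is an equality if and only if all the segments
have the same length.
\end{theorem}

\noindent{\it Proof.}
The segments have mean length $T-L$. Theorem~\ref{segment} and Jensen's inequality
give
\[
0\le\sum_jd(\ell_j,\omega)\le\sum_jd(\ell_j,0)\le N\,d(T-L,0)<N\tau_0 .
\]
Substitute this in (\ref{etad}). The case of equality follows from strict
concavity.

\medskip

Since $d(\ell,0)\to\tau_0$, the constant $\tau_0$ cannot be lowered. For given $T$
and $L$, the lowest efficiency occurs with regular spacing in the limit of low
frequency. Any irregularity in the segment lengths improves this worst case.

By (\ref{transient}), every transient waveform satisfies the matrix inequality
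\begin{equation}\label{fisher}
\frac{1}{\Tobs}\int_{-\infty}^{\infty}\Gamma(t_0)\,\rmd t_0
\ \ge\ \left(1-\frac{L+\tau_0}{T}\right)\Gamma^0 .
\end{equation}
The average over arrival time cannot be dropped, because a short signal may fall
entirely within an interruption.

\subsection{Other Noise Spectra}\label{other}

Let $S$ be any spectrum allowed in \S\ref{noise}, and let $\bar S\ge S$ be an
admissible spectrum with dead time $\bar\tau_0$. Every filter has a variance under
$S$ no larger than under $\bar S$. From (\ref{eta}) and Theorem~\ref{main}, for
every schedule,
\begin{equation}\label{lower}
\eta(\omega)\ge\frac{S(\omega)}{\bar S(\omega)}
\left(1-\frac{L+\bar\tau_0}{T}\right).
\end{equation}
The filters of \S\ref{search}, designed for $\bar S$, achieve at least this
efficiency.

There is also a converse. If the disturbances begin at the multiples of $T$, then
\begin{equation}\label{upper}
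\fl \limsup_{N\to\infty}\eta(\omega)\le1-\frac{1}{Z(\omega)},\qquad
Z(\omega)=\sum_{k=-\infty}^{\infty}\frac{W(\omega)}{W(\omega+2\pi k/T)} .
\end{equation}
The proof uses an aliasing argument from the theory of shift-invariant spaces
\cite{BDR}. Every $\psi\in\HH$ vanishes at all multiples of $T$, so Poisson summation
gives $\sum_k\hat\psi(\xi+2\pi k/T)=0$. By the Cauchy--Schwarz inequality,
\[
\sum_k(W|\hat\psi|^2)(\xi+2\pi k/T)\ge V(\xi)\,|\hat\psi(\xi)|^2,
\qquad V=\frac{WZ}{Z-1}.
\]
Thus $\|\psi\|_W^2\ge\int_{|\xi-\omega|<\delta}V|\hat\psi|^2\rmd\xi/2\pi$ for any
$\delta<\pi/T$.

Let $\Pi$ be the indicator function of the record. Then
$\hat\psi(\omega)=\int\hat\psi(\xi)\hat\Pi(\omega-\xi)\,\rmd\xi/2\pi$, with
$\int|\hat\Pi|^2\rmd\xi/2\pi=\Tobs$ and $|\hat\Pi(\xi)|\le2/|\xi|$. Split the integral
at $|\xi-\omega|=\delta$ and apply the Cauchy--Schwarz inequality to each part:
\[
\frac{|\hat\psi(\omega)|}{\|\psi\|_W}\le
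\left(\frac{\Tobs}{\inf_{|\xi-\omega|<\delta}V}\right)^{1/2}
+\left(\frac{4}{\pi\delta\,\inf W}\right)^{1/2}.
\]
Insert this in (\ref{eta}), let $N\to\infty$, and then let $\delta\to0$. Since $V$ is
continuous, (\ref{upper}) follows.

\subsection{Limits for LISA}\label{numbers}

Following \cite{Pollack}, we take $L=1000$~s and $f=3~\uHz$. The bounds derived below
are collected in Table~\ref{results}.

{\it The noise curve of \cite{Pollack}.} The amplitude spectrum described there falls
as $f^{-3}$ below 10~$\uHz$, as $f^{-5/2}$ up to 0.1~mHz, and roughly as $f^{-1}$ up to
1.6~mHz. It then drops to a white floor. We take these power laws as exact and continue
the first to zero frequency. With $x=|f|/(10~\uHz)$,
\[
\frac{W}{W(0)}=\left\{\begin{array}{ll}
1, & x\le1,\\ x, & 1\le x\le10,\\ x^4/1000, & 10\le x\le160 .
\end{array}\right.
\]
Above 1.6~mHz we assume only that $S$ lies between $10^{-3}$ and 1 times its value at
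1.6~mHz. Since $1+x^2/4\ge x$, a majorant with real $\lambda_k$ is
\[
\frac{\bar W}{W(0)}=\left(1+\frac{x^2}{4}\right)\left(1+\frac{x^2}{250}\right)
\left(1+\frac{x^2}{160^2}\right).
\]
It has $\bar\tau_0<18\,128$~s, and $\bar S/S<1.0229$ at 3~$\uHz$. For every schedule,
(\ref{lower}) gives
\begin{equation}\label{old}
\eta(3~\uHz)\ge\frac{1-19\,128~\mathrm{s}/T}{1.0229}.
\end{equation}
For 100~s samples we apply (\ref{sampling}) to $\bar S$. This adds 300~s to $L$ and
lowers the bound by at most a further 0.002. We then have $\eta_\Delta>0.91$ at
$T=3.5$~days and $\eta_\Delta>0.75$ at $T=1$~day. A source with a nominal SNR of 5 keeps
an rms SNR above 4.3 under daily disturbances.

For the converse, $Z$ is the sum of $W(0)/W$ over the points $x=|0.3+kb|$, where
$b=10^5\,\mathrm{s}/T$. First continue the $x^4$ law to infinity. The summand is then
unimodal, with maximum 1 and integral $2(1+\ln10+1/3)<7.272$ over both signs of $f$. Its
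sum is therefore at most $1+7.272/b$. The region $x>160$, where
$W(0)/W\le2.56\times10^{10}x^{-6}$, adds at most $0.0031+0.098/b$. Thus
$Z\le1.004+7.37/b$.

At $T=7$~hours it is better to sum directly. The terms with $|k|\le4$ give less than
1.892. An integral bounds the remaining $x^{-4}$ terms by 0.043, and the region $x>160$
adds less than 0.028. Hence $Z<1.963$. Half of the information is therefore guaranteed at
a spacing of 11~hours, and no method can retain half in a long record with a regular
spacing of 7~hours.

{\it The standard instrument noise.} Theorem~\ref{main} applies directly, and at all
frequencies. Equation (\ref{closed}) gives $d(2980~\mathrm{s},0)=990$~s. The worst-case
efficiency therefore falls to one half at $T\approx3980$~s, or 66~minutes. At that spacing
there are more than 80 disturbances in each cycle of a 3~$\uHz$ wave.

For brief events the dead time is the main cost. Point-ahead mechanism adjustments have
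been estimated at about 100~s, three times a day \cite{Burke1}. If evenly spaced events of
this kind had to be treated as full disturbances, they would remove 3.8\% of the
low-frequency information while occupying 0.35\% of the time.

{\it The galactic foreground.} Add any stationary foreground below
$1.8\times10^{-44}(f/\mathrm{Hz})^{-7/3}\,\mathrm{Hz}^{-1}$, in the sensitivity units of
\cite{Robson}. This is twice the power-law prefactor of the fit given there. It adds at
most $3375\,x^{11/3}$ to (\ref{standard}), where again $x=f/\mathrm{mHz}$. The weighted
arithmetic--geometric mean inequality gives $x^{11/3}\le(x^2+5x^4)/6$, so
\[
\fl \frac{W}{W(0)}\le1+22.5x^2+76.2x^4+0.063x^6
\le(1+19x^2)(1+4.1x^2)(1+x^2/1000).
\]
This majorant has $\bar\tau_0<2043$~s, and $S/\bar S>0.9997$ at 3~$\uHz$.

\begin{table}
\caption{\label{results}
Bounds on the fraction $\eta$ of the squared SNR retained at 3~$\uHz$, for $L=1000$~s and
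continuous data. The lower bounds hold for every schedule with mean spacing $T$. The upper
bounds hold for regular spacing in the limit of a long record.}
\begin{indented}
\item[]\begin{tabular}{@{}|c||cc||c|c|}
\hline
 & \multicolumn{2}{c||}{Noise of \cite{Pollack}} & Standard noise & With foreground\\
$T$ & lower & upper & lower & lower\\
\hline\hline
3.5 days & 0.915 & 0.958 & 0.993 & 0.989\\
1 day    & 0.761 & 0.865 & 0.976 & 0.964\\
11 hours & 0.505 & 0.746 & 0.949 & 0.922\\
7 hours  & 0.235 & 0.491 & 0.920 & 0.878\\
\hline
\end{tabular}
\end{indented}
\end{table}

\section{Conclusions}

For the standard LISA instrument noise, any number of data disturbances can be removed
exactly in linear time. Each costs at most its interruption plus about 17~minutes of
observation. This bound is sharp and does not depend on the schedule, the size of the
offsets or the signal frequency. The tolerable rate of disturbances is thus set by the
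corner frequencies of the noise, and it does not fall to zero as the wave period grows.

The difficulty at 3.5~days reported in \cite{Pollack} is not a limit on the information in
the data. For that noise curve more than 91\% of the squared SNR is still available at this
spacing, and one half is reached between 7 and 11~hours. For the standard instrument noise
the corresponding spacing is about 66~minutes.

We have assumed a single data channel, known disturbance times, and Gaussian noise with a
known spectrum that rises as $f^{-6}$ at the lowest frequencies. Any settling of a proof
mass that is not quadratic must be counted as part of the interruption. For spectra that
are not admissible, (\ref{lower}) and (\ref{upper}) remain valid but need not be sharp.

\end{document}
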